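\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Stable and unstable reflecting Brownian motions\\ are intermingled in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semimartingale reflecting Brownian motion (SRBM) in the $d$-dimensional orthant is specified by a drift vector $\theta$, a nonsingular covariance matrix $\Gamma$ and a reflection matrix $R$. For $d\le3$, its positive recurrence is decided by finitely many inequalities in $(\theta,R)$. Bramson, Dai and Harrison [\emph{Ann. Appl. Probab.} \textbf{20} (2010) 753--783], who completed that classification, left open the problem in higher dimensions.

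We show that in high dimensions no classification of this kind exists, even if a nowhere dense set of exceptions is allowed. For every sufficiently large $d$, there is a nonempty open set of pairs $(\theta,R)$ in which Lebesgue almost every pair is positive recurrent, while a dense $G_\delta$ set of pairs is null recurrent, in both cases for every $\Gamma$. Thus the boundary of the stability region has interior points, and no finite system of inequalities between continuous functions of the data characterizes stability. Within this open set, stability follows from a Diophantine condition and is destroyed by a dense family of resonances.
\end{abstract}

\section{Introduction}

Semimartingale reflecting Brownian motions (SRBMs) are the standard heavy traffic models of open queueing networks. An SRBM with data $(\theta,\Gamma,R)$ is a continuous process of the form
\begin{equation}\label{srbm}
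Z(t)=Z(0)+\theta t+B(t)+RY(t)\in\R^d_+,\qquad t\ge0.
\end{equation}
Here $B$ is a driftless Brownian motion with nonsingular covariance matrix $\Gamma$. Each $Y_j$ is continuous and nondecreasing, starts at $0$, and increases only when $Z_j=0$. We assume throughout that $R$ is \emph{completely-$\mathcal S$}, meaning that each principal submatrix maps some positive vector to a positive vector. This is exactly the condition under which $Z$ exists; see Appendix~\ref{appA}.

We call $Z$ \emph{recurrent} if, from every starting state, it hits every open neighborhood of the origin almost surely. It is \emph{positive recurrent}, or \emph{stable}, if all these hitting times have finite mean, and \emph{null recurrent} if it is recurrent but not stable. The basic question is how to recognize stability from the data.

It is necessary that $R$ be nonsingular with $R^{-1}\theta<0$ \cite{EK00}, and this suffices when $R$ is an $\mathcal M$-matrix \cite{HW}. Dupuis and Williams \cite{DW} proved that $Z$ is stable if every \emph{fluid path}, that is, every solution of \eqref{srbm} with $B=0$, tends to the origin. For $d=3$, El Kharroubi, Ben Tahar and Yaacoubi \cite{EK02} derived explicit sufficient conditions from that theorem, and Bramson, Dai and Harrison \cite{BDH} proved them necessary. The resulting criterion consists of finitely many algebraic inequalities.

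Two obstacles to an extension are known. Bramson \cite{Br} found stable SRBMs in dimension six that have a divergent fluid path. Gamarnik and Katz \cite{GK} showed that it is undecidable whether the fluid path from a given initial state is attracted to the origin. Both constructions use data that satisfy exact equalities. They leave room for a criterion that covers all but a thin set of critical data, perhaps in terms of nonexplicit quantities. For random walks in the orthant, Malyshev \cite{Ma} proposed a classification by the signs of two such quantities, a free energy and a Lyapunov exponent.

This paper shows that the critical data need not be thin. In every sufficiently high dimension, there is an open set of pairs $(\theta,R)$ in which both the stable and the unstable pairs are dense. The former have full measure there, and the latter are residual (Theorem~\ref{main}). Hence stability is not determined by the signs of finitely many continuous functions, explicit or not, and at no point of this set can it be inferred from finitely many digits of the data.

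The mechanism is as follows. Our SRBM has two divergent fluid spirals, both of saddle type. It follows either one until time $t$ with probability of order roughly $t^{-1.1}$, so each alone is compatible with stability. There are infinitely many routes from the first spiral to the second. Suppose one of them carries the unstable line of the first spiral \emph{into} the stable hyperplane of the second. A long stay near the first spiral then delivers the process so close to that hyperplane that a long second stay costs nothing, and the mean return time becomes infinite. We arrange that such resonances are dense, although almost all data keep a quantitative distance from them.

Several ideas come from elsewhere. The density argument uses the covering mechanism behind the blenders of Bonatti and D\'\i az \cite{BD}, and is in the spirit of Newhouse's persistent tangencies \cite{Ne}. The effect of a long stay near one saddle on the passage near later ones is central to the work of Bakhtin, Chen and Pajor-Gyulai \cite{BCP} on noisy heteroclinic networks. A contrast between Diophantine and Liouville parameters is familiar for random walks in quasi-periodic environments \cite{DFS}, where the arithmetic is part of the environment. Our spirals generalize that of Bernard and El Kharroubi \cite{BEK}, and the timer in Section~\ref{secdata} resembles the sixth coordinate of the example in \cite{Br}.

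Section~\ref{secmodel} introduces a piecewise affine model, and Section~\ref{secdata} gives SRBM data whose fluid paths follow it. Section~\ref{secresults} states the results. Section~\ref{secdense} contains the deterministic part of the proof, and Sections~\ref{secpassage} through \ref{secunstable} contain the probabilistic part. Appendix~\ref{appA} lists the general facts that we use, Appendix~\ref{appB} carries out the geometric construction, and Appendix~\ref{appC} proves two lemmas on the return to the origin.

\section{A planar model with two saddles}\label{secmodel}

Fix a sufficiently large absolute constant $g$, and put
\[
\Lambda=g^{1.1},\qquad \kappa=0.95.
\]
Consider a directed graph with three \emph{nodes} and seven edges, called \emph{letters}. Each letter $e$ carries an affine map $F_e$ of the plane and two numbers $u_e$, $k_e$:
\[
\begin{array}{c|c|c|c|c}
e&\text{nodes}&F_e(u,v)&u_e&k_e\\ \hline
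0&1\to1&(\Lambda u,\ g^{-1/2}v)&0&0\\
\pm&1\to1&(\Lambda(u\mp\frac12),\ \frac23v\pm\frac12)&\pm\frac12&\pm3\\
\alpha&1\to2&(\Lambda(u-\frac34),\ \frac23v)&\frac34&3\\
f&2\to2&\Lambda(-v,\ u)&0&0\\
\beta&2\to3&\Lambda(v,\ u-\frac12)&\frac12&3\\
\omega&3\to3&(\Lambda u,\ g^{-1/2}v)&0&0
\end{array}
\]
The letters $0$ and $\omega$ are the two saddles. The letters $\pm$ will be used to adjust the position of a line, and $f$ to adjust its direction. A \emph{word} is a path $W=e_1\cdots e_n$ in the graph. There are at most $3\cdot4^n$ words of length $n$, and each contains $\beta$ at most once.

To each node $o$ we attach a space $\cX_o$ of vectors $x=(T,U,V,Q)$. Here $T,U,V$ are real, $Q$ lies in a finite-dimensional normed space, and $|x|=\max(|T|,|U|,|V|,|Q|)$. We also regard $T,U,V$ as linear functionals, and write $\partial_T,\partial_U,\partial_V$ for the corresponding basis vectors. When $T>0$, put $(u,v,q)=(U,V,Q)/T$. The \emph{model matrices} are the linear maps
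\[
\hat M_e x=\bigl(gT,\ gT\,F_e(u,v),\ L_eQ+Tq_e\bigr),
\]
where $L_e$ and $q_e$ are fixed, with $\|L_e\|\le2$ and $|q_e|=|k_e|$. So each letter multiplies the size $T$ by $g$, applies $F_e$, and contracts $q$. The \emph{domain} of $e$ is the open cone
\[
\cD_e=\{T>0,\ |u-u_e|<2/\Lambda,\ |v|<2,\ |q|<1\}
\]
at its initial node.

\begin{definition}
An \emph{$\eps$-system} is a collection of linear maps $M_e$ with $\|M_e-\hat M_e\|\le\eps$, of which three are block diagonal as follows. For $e=0,\omega$, the map $M_e$ multiplies $T$ by a number $g_e$ and $U$ by a number $g_e\Lambda_e$, and acts on $(V,Q)$ with norm at most $2g^{1/2}$. The map $M_f$ multiplies $T$ by $g_f$ and $U+\mathrm iV$ by a complex number $g_f\Lambda_f$, and acts on $Q$ with norm at most $3$.
\end{definition}

We write $M_W=M_{e_n}\cdots M_{e_1}$, and say that $x$ \emph{follows} $W$ if $M_{e_1\cdots e_{j-1}}x\in\cD_{e_j}$ for $j=1,\dots,n$.

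\begin{definition}
An $\eps$-system is \emph{Diophantine} if, for some $C$ and all $n$,
\begin{equation}\label{dio}
\sum_{|W|=n}\|M_W\|^{-\kappa}\le C\,10^n(g\Lambda)^{-\kappa n}.
\end{equation}
It is \emph{resonant} if there are a word $W$ from node 1 to node 3 and a number $u^*$, $0<|u^*|<1$, such that $\partial_T+u^*\partial_U$ follows $W\omega$ and
\begin{equation}\label{res}
UM_W\partial_T=UM_W\partial_U=0.
\end{equation}
\end{definition}

\begin{definition}
A continuous family of $\eps$-systems, indexed by an open ball $\cU$ in a Euclidean space, is \emph{flexible} if the following hold.
\begin{itemize}
\item[(F1)] Let $e\in\{\alpha,\beta\}$, and let $\Xi$ be a $3\times3$ matrix acting on $(T,U,V)$. There is a direction in parameter space, depending linearly on $\Xi$, along which all $M_{e'}$ with $e'\ne e$ are constant and the derivative of $M_e$ is within $\eps\|\Xi\|$ of $\Xi\oplus0$, throughout $\cU$.
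\item[(F2)] The number $\pi^{-1}\arg\Lambda_f$ is irrational on a dense subset of $\cU$.
\end{itemize}
\end{definition}

\section{Fluid paths that follow the model}\label{secdata}

Replace each letter by a long directed path, called its \emph{route}. This gives a directed graph on a finite set $I$ of \emph{modes}; the three original nodes are now called \emph{hubs}. Each mode will be a coordinate of the SRBM. In mode $i$, that coordinate is held at zero and the fluid path moves in $\R^I$ with a velocity $w^i$ satisfying
\begin{equation}\label{signs}
w^i_i=0,\qquad w^i_j<0<w^j_i\quad\text{whenever }i\to j.
\end{equation}
For $i\to j$, let $\Pi_{ij}z=z-z_jw^i/w^i_j$. We call $\{z_i=z_j=0\}$ the \emph{door} from $i$ to $j$. For a hub $o$, the space $\cX_o$ will be a complement of $\R w^o$ in $\{z_o=0\}$, and $\pi$ denotes the projection onto it along $w^o$. If the route of $e$ is $i_0\to\dots\to i_{m+1}$, set
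\begin{equation}\label{Me}
M_e=\pi\,\Pi_{i_mi_{m+1}}\cdots\Pi_{i_0i_1}\quad\text{on }\cX_{i_0}.
\end{equation}
Given $z$ with $z_{i_0}=0$, the \emph{fluid passage} of $e$ from $(z,r)$ starts at $z$ at time $r$ and, for $k=0,\dots,m$, moves with velocity $w^{i_k}$ until coordinate $i_{k+1}$ vanishes. Its \emph{corners} are the endpoints of these $m+1$ moves. The corners and their times are linear functions of $(z,r)$. We use the maximum norm on $\R^I$ and $\R^d$.

\begin{proposition}\label{modes}
There are routes, velocities satisfying \eqref{signs} and $|w^i|\le\frac12$, spaces $\cX_o$ with linear functionals $T^\circ$, a compact convex polytope $\cK\subset\R^I_+$, and constants $\eta>\eta_1>0$ with the following properties. Suppose that $\dist(z,\cK)\le2\eta_1$ and $|z_i|\le\eta_1$.
\begin{itemize}
\item[(a)] We have $z_j\ge\eta$ for all $j\neq i$, with at most one exception. An exception must be a predecessor or successor of $i$.
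\item[(b)] If $i$ is a hub and $e$ leaves $i$, then $T^\circ(\pi z)>\eta$ and $T^\circ(M_e\pi z)<2g\,T^\circ(\pi z)$.
\end{itemize}
\end{proposition}

This is proved in Appendix~\ref{appB}. We now add coordinates that send the process back to the origin when $Z_I(t)/t$ strays from $\cK$. Write
\[
\{z:\dist(z,\cK)\le\eta_1\}=\{z:h+Hz\ge0\},
\]
where the rows of $H$ are nonzero and are indexed by a finite set $G$. Let $\one$ denote a vector of ones. Choose $\eta_2>0$ so that
\begin{equation}\label{eta2}
\begin{aligned}
h+Hz\ge-2\eta_2\one&\ \Longrightarrow\ \dist(z,\cK)\le2\eta_1,\\
\dist(z,\cK)\le\tfrac23\eta_1&\ \Longrightarrow\ h+Hz\ge3\eta_2\one.
\end{aligned}
\end{equation}
The coordinates of the SRBM are the modes $I$, a copy $I'$ of $I$, the \emph{guards} $G$, a \emph{switch} $a$ and a \emph{timer} $b$. Since rows of $(h,H)$ may be repeated, every sufficiently large $d$ occurs. Put $J=I'\cup G$, and let $A$ be the positive matrix with columns $\one+w^i$. The \emph{nominal data} $(\theta^\circ,R^\circ)$ are defined by requiring that $Z=\theta^\circ t+R^\circ Y+E$ read
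\begin{align}
Z_I&=-\one t+AY_I+(\Id-A)Y_{I'}+E_I,\label{rowI}\\
Z_{I'}&=-\one t-Y_I+Y_{I'}+3Y_a\one+E_{I'},\label{rowI'}\\
Z_G&=(h-H\one)t+HAY_I+Y_G+K(Y_a-t)\one+E_G,\label{rowG}\\
Z_a&=-t+Y_a+2\textstyle\sum_{j\in J}Y_j-K'Y_b+E_a,\label{rowa}\\
Z_b&=-\gamma t+Y_a+Y_b+E_b.\label{rowb}
\end{align}
The positive constants $K$ (large), $\gamma\le\frac18$ (small) and $K'$ (large) are chosen, in that order, in Appendix~\ref{appC}.

While the fluid path follows the model, $Z_a=0$, $Y_a\approx t$ and $Z_G\approx ht+HZ_I$. When a coordinate in $J$ reaches zero, it lifts the switch. The coordinates in $I\cup J$ then drain, the timer runs out, and the timer finally pulls the switch down.

The matrix $R^\circ$ is completely-$\mathcal S$. Given a set of indices, assign weight $1$ to its members in $I\cup\{a\}$ and a small weight $\zeta$ to $b$. Give $j'\in I'$ the weight $1+\zeta$ if $j$ is in the set, and $\zeta$ otherwise. Since $A>0$ and $A_{ii}=1$, the rows outside $G$ are then positive. Large weights on the guards make their rows positive without decreasing any other row.

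We work with $(\theta,R)$ in a small open ball $\cU$ about the nominal data. The SRBM with such data satisfies \eqref{rowI}--\eqref{rowb} with
\[
E=Z(0)+B+(\theta-\theta^\circ)t+(R-R^\circ)Y.
\]
We write $\Delta$ for the increment over a time interval, and call $E$ \emph{$(\eps,\nu)$-small} on an interval if $|\Delta E|\le\eps\Delta t+\nu$ on all its subintervals. Apply the oscillation inequality (A1) to $R^\circ$ and absorb the term $(R-R^\circ)Y$. If $\cU$ is small enough, depending on $\eps$, this gives
\begin{equation}\label{small}
B\text{ is }(\tfrac\eps2,\tfrac\nu2)\text{-small}\ \Longrightarrow\ E\text{ is }(\eps,\nu)\text{-small and }|\Delta Y|+|\Delta Z|\le C(\Delta t+\nu).
\end{equation}
We also record the identity
\begin{equation}\label{Theta}
\Theta(t):=Z_G-ht-HZ_I=K(Y_a-t)\one+Y_G-H(\Id-A)Y_{I'}+E_G-HE_I.
\end{equation}

For $i\in I$, define $P_i:\R^d\to\R^I$ by subtracting the multiples of the columns $R^a$ and $R^i$ that make coordinates $a$ and $i$ vanish, and then keeping the coordinates in $I$. This map is onto $\{z_i=0\}$. At the nominal data, $P_i\theta=w^i$. For other data we \emph{define} $w^i=P_i\theta$, and define $\pi$, $M_e$ and fluid passages accordingly. By compactness, \eqref{signs} and Proposition~\ref{modes}(b) persist, with a uniform margin, when $\cU$ is small. The next result is also proved in Appendix~\ref{appB}.

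\begin{proposition}\label{family}
The objects in Proposition~\ref{modes}, together with $L_e$, $q_e$ and constants $0<d_1<d_2$, can be chosen so that the following hold for every small $\eps$ and every sufficiently small ball $\cU$.
\begin{itemize}
\item[(a)] In suitable linear coordinates on the spaces $\cX_o$, depending continuously on the data, the maps \eqref{Me} form a flexible family of $\eps$-systems.
\item[(b)] Suppose that $z$ lies on a door into a hub, $x=\pi z\in\cD_e$ and $r/T(x)\in[d_1,d_2]$. Then each move of the fluid passage of $e$ from $(z,r)$ lasts at least $cr$, where $c>0$ is a constant. Each corner, divided by its time, is within $\eta_1/3$ of $\cK$. The terminal time, divided by $T(M_ex)$, lies in $[\frac32d_1,\frac12d_2]$.
\end{itemize}
\end{proposition}

The order of our choices is: first $g$, then the nominal data, then $\eps$, and last $\cU$. None depends on $\Gamma$. Constants $c,C>0$ may change from line to line and may depend on all these choices, except that a constant multiplying $\eps$ never depends on $\eps$. Unless they come from \eqref{dio} or from a resonant word, they are uniform over $\cU$ and over compact sets of nonsingular $\Gamma$.

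\section{Summary of results in high dimensions}\label{secresults}

\begin{theorem}\label{main}
There is $d_0$ such that, for each $d\ge d_0$, there is a nonempty open set $\cU\subset\R^d\times\R^{d\times d}$ of pairs $(\theta,R)$, with $R$ completely-$\mathcal S$, that has the following properties.
\begin{itemize}
\item[(a)] For every pair in $\cU$ and every nonsingular $\Gamma$, the SRBM is recurrent.
\item[(b)] For Lebesgue almost every pair in $\cU$, the SRBM is positive recurrent for every nonsingular $\Gamma$.
\item[(c)] For a dense $G_\delta$ set of pairs in $\cU$, the SRBM is null recurrent for every nonsingular $\Gamma$.
\end{itemize}
\end{theorem}

\begin{corollary}
Fix $d\ge d_0$ and $\Gamma$. The boundary of the set of stable pairs $(\theta,R)$ has nonempty interior. There are no continuous real functions $f_1,\dots,f_m$ of $(\theta,R)$ whose signs determine stability, even outside a nowhere dense set.
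\end{corollary}

\begin{proof}
By Theorem~\ref{main}, every nonempty open subset of $\cU$ contains stable and unstable pairs. Some such subset avoids the nowhere dense set and has constant signs (positive, negative or zero) for all the $f_k$.
\end{proof}

The dimension $d_0$ given by our construction is very large, and we obtain nothing for $d=4$ or $5$. A criterion that is correct outside a Lebesgue null set is not excluded, but if its verdict is constant on some open subset of $\cU$, it is wrong on a residual part of that subset.

Theorem~\ref{main} follows from the next three results, which concern the ball $\cU$ of Section~\ref{secdata}.

\begin{theorem}\label{dense}
Almost every pair in $\cU$ is Diophantine, and the resonant pairs are dense in $\cU$.
\end{theorem}

\begin{theorem}\label{stable}
For every pair in $\cU$ and every $\Gamma$, the SRBM is recurrent. If the pair is Diophantine, the SRBM is positive recurrent.
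\end{theorem}

\begin{theorem}\label{unstable}
Let $\tau_1=\inf\{t:|Z(t)|\le1\}$, and let $\mathcal C$ be a compact set of nonsingular covariance matrices. There is a continuous map $z^*:\cU\to\R^d_+$ such that $\EE_{z^*(\theta,R)}\tau_1=\infty$ whenever $(\theta,R)$ is resonant and $\Gamma\in\mathcal C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (a) and (b) follow from Theorems~\ref{dense} and \ref{stable}. The time $\tau_1$ is a lower semicontinuous function of the path. So, by (A2), the set of $(\theta,R,\Gamma)\in\cU\times\mathcal C$ with $\EE_{z^*}\tau_1\le n$ is closed. Since $\mathcal C$ is compact, its projection is closed in $\cU$. The projection contains no resonant pair, and hence is nowhere dense. Remove these projections for all $n$ and for a sequence of sets $\mathcal C$ that exhausts the nonsingular covariance matrices. What remains is the set required in (c).
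\end{proof}

\section{Proof of Theorem~\ref{dense}}\label{secdense}

\begin{lemma}\label{cone}
If $W$ has length $n$ and does not contain $\beta$, then $x=M_W\partial_U$ satisfies
\[
|x|=\max(|U|,|V|)\ge\tfrac12(g\Lambda/2)^n.
\]
\end{lemma}

\begin{proof}
The letters $0,\pm,\alpha,\omega$ preserve the cone $|U|\ge10\max(|T|,|V|,|Q|)$, and on it they multiply $|U|$ by at least $g\Lambda/2$. This holds with room to spare for the model matrices, and hence for small $\eps$. The letter $f$ multiplies $|U+\mathrm iV|$ by at least $g\Lambda/2$, and $|T|$ and $|Q|$ by less. In $W$, it can only be followed by $f$.
\end{proof}

We first show that every word of length $n$ satisfies
\begin{equation}\label{avg}
\int_\cU\|M_W\|^{-\kappa}\le C(g\Lambda/2)^{-\kappa n}.
\end{equation}
By Lemma~\ref{cone}, we may assume that $W=W'\beta\omega^m$. Put $x=M_{W'}\partial_U$. Then
\[
\|M_W\|\ge(g\Lambda/2)^m|UM_\beta x|\ge c(g\Lambda/2)^n|\psi|,\qquad \psi=UM_\beta x/|x|.
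\]
Apply (F1) to $\beta$, with $\Xi:x\mapsto U(x)\partial_U$ on the part of $\cU$ where $|U(x)|\ge|V(x)|$, and with $\Xi:x\mapsto V(x)\partial_U$ on the rest. Along each line in the resulting direction, $x$ is constant and $\psi$ is monotone, with derivative at least $\frac12$ in absolute value. Since $\kappa<1$, Fubini's theorem gives $\int_\cU|\psi|^{-\kappa}\le C$, proving \eqref{avg}. It follows that
\[
\int_\cU\sum_n10^{-n}(g\Lambda)^{\kappa n}\sum_{|W|=n}\|M_W\|^{-\kappa}\le C\sum_n(8/10)^n<\infty.
\]
So almost every pair is Diophantine.

For the second assertion, define a \emph{horizontal segment} to be a set
\[
\{T>0,\ |u|\le1,\ v=\bar v+\dot vu,\ q=\bar q+\dot qu\},\qquad |\bar v|\le\tfrac74,\quad|\bar q|\le\tfrac12,\quad|\dot v|,|\dot q|\le\tfrac1{10}.
\]
Its \emph{basis} is $x_1=(1,0,\bar v,\bar q)$, $x_2=(0,1,\dot v,\dot q)$. For $e\in\{+,-,\alpha\}$, every horizontal segment $\ell$ has a part in $\cD_e$ that $M_e$ maps onto a horizontal segment, which we denote by $\ell e$. Indeed, this holds for the model with strict inequalities, and the set of horizontal segments is compact. Let $\ell_0$ be the segment $v=0$, $q=0$ at node~1.

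\begin{lemma}\label{blender}
For each $l$ there is $W_l\in\{+,-\}^l$ such that the segment $\ell_0W_l\alpha$ has $|\bar v|\le C(0.7)^l$.
\end{lemma}

\begin{proof}
Call a subspace $\Sigma$ \emph{vertical} if it is the common kernel of
\[
\psi_1=U-u'T-\lambda_1Q,\qquad\psi_2=V-v'T-\lambda_2Q,
\]
where the numbers $u',v'$ and the functionals $\lambda_1,\lambda_2$ have norm at most $1$. Its preimage under $\hat M_\pm$ has the same form, with $u'$ replaced by $\pm\frac12+O(1/g)$, with $v'$ replaced by $\frac32(v'\mp\frac12)+O(1/g)$, and with functionals of norm $O(1/g)$. If we choose the sign of $v'$, the preimage is vertical with strict inequalities. The same is therefore true for $M_\pm$. The preimage of $\Sigma_0=\{U=V=0\}$ under $M_\alpha$ is also vertical. Working backward, choose $W_l$ so that all successive preimages of $\Sigma_0$ along $W_l\alpha$ are vertical.

Put $[\ell,\Sigma]=\det(\psi_j(x_k))_{j,k=1,2}$, which is bounded over horizontal $\ell$ and vertical $\Sigma$. Let $e\in\{+,-,\alpha\}$. Converting $M_ex_1,M_ex_2$ to the basis of $\ell e$ divides this determinant by $g^2\Lambda(1+O(\eps))$. Converting $\psi_1M_e,\psi_2M_e$ to the normalized functionals of $M_e^{-1}\Sigma$ divides it by $\frac23g^2\Lambda(1+O(\eps))$. Hence
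\[
[\ell e,\Sigma]=\bigl(\tfrac23+O(\eps)\bigr)[\ell,M_e^{-1}\Sigma].
\]
Iterate, and note that $[\ell,\Sigma_0]=-\bar v$.
\end{proof}

By (F2), it suffices to approximate a pair for which $\pi^{-1}\arg\Lambda_f$ is irrational. We have $UM_\beta=g\Lambda V+O(\eps)$. Let $\phi_n$ be the functional $UM_\beta M_f^n$, normalized so that its $(U,V)$-part has Euclidean norm one. As $n\to\infty$, its $T$- and $Q$-parts tend to zero, and every unit vector is a limit point of its $(U,V)$-part. Thus for each $l$ we can choose $n\ge l$ with
\[
\bigl|\phi_n-(V-\dot vU)/\sqrt{1+\dot v^2}\bigr|\le1/l,
\]
where $\dot v$ is the slope of $\ell_0W_l\alpha$. Let $x_1,x_2$ be the basis of $\ell_0W_l$. By Lemma~\ref{blender}, $\phi_nM_\alpha x_k\to0$ as $l\to\infty$, for $k=1,2$.

Now move the data as in (F1), with $e=\alpha$ and $\Xi:x\mapsto(\zeta_1T+\zeta_2U)\partial_V$. This changes neither $\phi_n$ nor $x_1,x_2$. On a fixed neighborhood of $0$ in $\R^2$, the map $\zeta\mapsto(\phi_nM_\alpha x_k)_{k=1,2}$ has derivative $\phi_n(\partial_V)\Id+O(\eps)$, and $\phi_n(\partial_V)\in[0.9,1]$ for large $l$. By the contraction principle, it has a zero $\zeta^l$, with $\zeta^l\to0$. At the new data, \eqref{res} holds for
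\[
W=W_l\alpha f^n\beta.
\]

It remains to find a point of $\ell_0$ that follows $W\omega$. The segment $\ell_0W_l\alpha$ is still horizontal, with $\bar v\to0$. In the coordinate $u+\mathrm iv$, its endpoints are $\pm(1+\mathrm i\dot v)+o(1)$. The map $M_f^n$ multiplies this coordinate by $\Lambda_f^n$ and keeps $|q|<1$. The image lies in the kernel of $UM_\beta$, so $|v|\le O(\eps)(1+|u|)$ on it. Its endpoints are far from zero, in nearly opposite directions. It therefore contains a point with $u=\frac12$ and $v=O(\eps)$. This point lies in $\cD_\beta$, its $n$ preceding iterates lie in $\cD_f$, and its image under $M_\beta$ lies in $\cD_\omega$. It comes from a point of $\ell_0$ that follows $W_l\alpha$ and has $u$ close to $\pm\frac12$. The new data are thus resonant. \qed

\section{One passage of the SRBM}\label{secpassage}

\begin{definition}
A time interval $[r,\bar r]$ is \emph{regular} if, with $\nu=r^{1/100}$,
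\begin{itemize}
\item[(R1)] $|\Delta B|\le r^{1/300}\sqrt{1+\Delta t}$ on all its subintervals;
\item[(R2)] $Z_a\le\nu$ throughout, and each $Y_j$ with $j\in J\cup\{b\}$ increases by at most $\nu$;
\item[(R3)] $\dist(Z_I(s)/s,\cK)\le2\eta_1$ throughout.
\end{itemize}
\end{definition}

In this section $r$ is large. By \eqref{small}, (R1) makes $E$ $(\eps,Cr^{1/150})$-small.

\begin{lemma}\label{onemode}
Let $[r,\bar r]$ be regular, and suppose that $Z_i(\rho)=0$ for some $i\in I$ and $\rho\in[r,\bar r]$. Let $\rho'\ge\rho$ be the first time at which the coordinate of a successor of $i$ vanishes. On $[\rho,\rho'\wedge\bar r]$, we have $Z_i\le C\nu$, $\Delta Y_i=\Delta t+O(\eps\Delta t+\nu)$, $\Delta Y_j\le C\nu$ for $j\in I\setminus\{i\}$, and
\begin{equation}\label{track}
\Delta Z_I=w^i\Delta t+P_i\Delta B+O(\nu).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{modes}(a), there is a predecessor $p$ of $i$ such that $Z_j(\rho)\ge\eta\rho$ for every other predecessor $j$. Stop also when one of those other coordinates vanishes, or when $Z_i(s)=\eta_1s$. Until then, among the modes only $Y_i$ and $Y_p$ can increase. Since $A_{ip}<1<A_{pi}$, equation \eqref{rowI} gives, for increments starting at $\rho$,
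\begin{align*}
\Delta Y_i+\Delta Y_p&\ge(1-\eps)\Delta t-C\nu,\\
Z_p\ge Z_p-Z_i&\ge(1-A_{ip})\Delta Y_p+(A_{pi}-1)\Delta Y_i-2\eps\Delta t-C\nu.
\end{align*}
Thus $Z_p>0$ after time $\rho+C\nu$, and $\Delta Y_p\le C\nu$ by \eqref{small}. Row $i$ and (A4) now give the claims about $Z_i$ and $Y_i$. For any predecessor $j$ we have $A_{ji}>1$, and hence $\Delta Z_j\ge-C\nu$. So the additional stopping does not occur. Finally,
\[
\Delta Z=\theta\Delta t+R^a\Delta Y_a+R^i\Delta Y_i+\Delta B+O(\nu).
\]
Applying $P_i$, and using $Z_a,Z_i\le C\nu$, gives \eqref{track}.
\end{proof}

We say that at time $\rho'$ the process \emph{enters} the successor whose coordinate vanishes (ties, which cannot occur in a regular interval, are broken by a fixed rule). Repeating this defines a sequence of modes and stopping times. In a regular interval, the exception in Proposition~\ref{modes}(a) at an entrance time $\rho$ is the mode just left. By \eqref{signs} and \eqref{track}, the ensuing sojourn therefore lasts between $c\rho$ and $C\rho$, unless the interval ends first.

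A \emph{passage} runs from the entrance to a hub, at time $r$, to the next entrance to a hub, at time $r^+$. It follows the route $i_0\to\dots\to i_{m+1}$ of some letter $e$. Put $x=\pi Z_I(r)$ and $x^+=\pi Z_I(r^+)$.

Consider the fluid passage of $e$ from $(Z_I(r),r)$. Let $s_0=r$, let $s_1,\dots,s_m$ be the times of its first $m$ corners, and let $s_{m+1}$ be its terminal time minus $r^{0.6}$. On the $\cF_r$-measurable event that all $s_{k+1}-s_k$ lie in $[cr,Cr]$, define
\begin{equation}\label{Ne}
N_e=\sum_{k=0}^m\pi\,\Pi_{i_mi_{m+1}}\cdots\Pi_{i_ki_{k+1}}P_{i_k}\bigl(B(s_{k+1})-B(s_k)\bigr).
\end{equation}
Given $\cF_r$, this is a centered Gaussian vector, whichever letter the process actually follows. The matrix in its first term is $M_e\pi P_{i_0}$, and $\pi P_{i_0}$ is onto. Hence, for every linear functional $\phi$,
\begin{equation}\label{var}
\operatorname{Var}(\phi N_e\mid\cF_r)\ge c_1^2\,r\,|\phi M_e|^2,
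\end{equation}
where $c_1>0$ is a constant.

\begin{lemma}\label{passage}
If $[r,r^+]$ is regular and the passage follows $e$, then $N_e$ is defined and
\begin{equation}\label{step}
|x^+-M_ex-N_e|\le r^{1/3},\qquad|x^+-M_ex|\le Cr^{0.51}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_k$ be the entrance time of $i_k$. Applying $\Pi_{i_ki_{k+1}}$ to \eqref{track} gives
\[
Z_I(\rho_{k+1})=\Pi_{i_ki_{k+1}}\bigl[Z_I(\rho_k)+P_{i_k}(B(\rho_{k+1})-B(\rho_k))\bigr]+O(\nu).
\]
By (R1) and \eqref{track}, the entrance times and positions are within $Cr^{0.51}$ of those of the fluid passage. In particular, $N_e$ is defined and $s_{m+1}\le r^+$. Compose the displayed relations. Replacing each $B(\rho_k)$ by $B(s_k)$ costs at most $Cr^{1/300+0.3}=o(r^{1/3})$.
\end{proof}

\section{Proof of Theorem~\ref{stable}}\label{secstable}

Put $\delta=10^{-3}$ and $\tau=\inf\{s\ge0:|Z(s)|\le s^{\delta/2}\}$. We bound the tail of $\tau$ for large $t$, uniformly over starting states with $|z|\le t^\delta$. The first lemma says that a long excursion must follow the model.

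\begin{lemma}\label{dichotomy}
There is $C_1$ such that, outside an event of probability at most $t^{-2}$, the inequality $\tau>C_1t$ implies that every subinterval of $[C_1t^\delta,t]$ is regular.
\end{lemma}

\begin{proof}
Outside an event of probability $o(t^{-2})$, we have $|\Delta B|\le(\log t)\sqrt{1+\Delta t}$ on all subintervals of $[0,t^2]$. There $E$ is $(\eps,\log^3t)$-small, and $|Z(s)|+|Y(s)|\le C(s+t^\delta)$.

Let $t_0=t^\delta/\gamma$. Start a \emph{trial} at the first time $\rho\ge t_0$ at which a coordinate in $J$ vanishes. The trial fails when $B(\rho+\cdot)-B(\rho)$ first leaves the tube \eqref{tube}, and succeeds if this never happens. After a failure, start a new trial at the next zero of a coordinate in $J$. Given the past, a trial succeeds with a fixed positive probability, and fails later than $s$ after its start with probability at most $Ce^{-cs}$. So, outside a further event of probability $o(t^{-2})$, at most $\log^2t$ trials fail, each within time $\log^2t$.

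If a trial starting by time $t$ succeeds, Lemma~\ref{latch} shows that $Z_b$ vanishes in $[t_0,Ct]$. Whenever $Z_b$ vanishes in that interval, Lemma~\ref{drain} gives a time in $[t_0,C_1t]$ at which $|Z|\le C\log^3t$, and then $\tau\le C_1t$.

Suppose therefore that $\tau>C_1t$. On $[t_0,t]$, the process $Y_b$ is then constant, and $Y_J$ increases only during failed trials, hence by at most $\log^6t$. By \eqref{rowa} and (A4), $Z_a\le C\log^6t$ on $[C_1t^\delta,t]$ if $C_1$ is large. This proves (R1) and (R2). Also $Y_a(s)-s=O(\eps s+t^\delta)$, so \eqref{Theta} gives $|\Theta(s)|\le\eta_2s$ on that interval, after enlarging $C_1$. Since $Z_G\ge0$, (R3) follows from \eqref{eta2}.
\end{proof}

Start the sequence of modes at the first time after $C_1t^\delta$ at which a coordinate in $I$ vanishes. Let $r_0,r_1,\dots$ be the subsequent entrance times to hubs, and put $x_j=\pi Z_I(r_j)$. For a word $W$ of length $n$, let $\Omega_W$ be the event that $r_n\le t$ and that the first $n$ passages are regular and follow $W$. The next lemma is the main estimate.

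\begin{lemma}\label{smallball}
There is an absolute constant $C_0\ge1$, independent of $g$, such that for every block $W'$ of consecutive letters of $W$,
\[
\PP_z(\Omega_W)\le C\,C_0^n\bigl(t/\|M_{W'}\|\bigr)^\kappa.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be standard normal. For $y\in\R$, $\sigma\ge0$ and $\lambda>0$,
\begin{equation}\label{gauss}
\EE(|y+\sigma\xi|\vee\lambda)^{-\kappa}\le\tfrac12C_0(|y|\vee\sigma\vee\lambda)^{-\kappa}
\end{equation}
with an absolute constant $C_0$. Indeed, if $\sigma>0$ and $m=|y|\vee\sigma$, the density of $y+\sigma\xi$ is at most $1/m$ on $[-m/2,m/2]$, and $\kappa<1$.

By passing to a prefix of $W$, we may assume that $W'$ is a suffix. Choose a functional $\phi$ of norm one with $|\phi M_{W'}|=\|M_{W'}\|$, and set
\[
\phi_j=\phi M_{e_{j+1}\cdots e_n},\qquad m_j=\max_{j\le k\le n}|\phi_k|,\qquad
S_j=1_{\Omega_{e_1\cdots e_j}}\bigl(|\phi_jx_j|\vee c_1m_j\sqrt{r_j}\bigr)^{-\kappa}.
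\]
Write $e=e_{j+1}$ and $\lambda=c_1m_{j+1}\sqrt{r_j}$. On $\Omega_{e_1\cdots e_{j+1}}$, Lemma~\ref{passage} shows that $\phi_{j+1}x_{j+1}$ differs from $\phi_jx_j+\phi_{j+1}N_e$ by at most $m_{j+1}r_j^{1/3}\le\lambda$. Thus $S_{j+1}$ vanishes unless $\Omega_{e_1\cdots e_j}$ occurs and $N_e$ is defined, and in that case
\[
S_{j+1}\le2\bigl(|\phi_jx_j+\phi_{j+1}N_e|\vee\lambda\bigr)^{-\kappa}.
\]
By \eqref{var}, the conditional standard deviation of $\phi_{j+1}N_e$ is at least $c_1|\phi_j|\sqrt{r_j}$. So \eqref{gauss} gives $\EE(S_{j+1}\mid\cF_{r_j})\le C_0S_j$. Finally, $S_0\le C\|M_{W'}\|^{-\kappa}$, while $S_n\ge(Ct)^{-\kappa}$ on $\Omega_W$.
\end{proof}

Take $n=\lfloor(1-2\delta)\log t/\log(2g)\rfloor$, and suppose that all subintervals of $[C_1t^\delta,t]$ are regular. By \eqref{rowI} and Lemma~\ref{onemode}, $r_0\le Ct^\delta$. Proposition~\ref{modes}(b) and \eqref{step} give $T^\circ(x_{j+1})\le2gT^\circ(x_j)$ and $r_j\le CT^\circ(x_j)$. By induction, $r_j\le Ct^\delta(2g)^j\le Ct^{1-\delta}$ for $j\le n$. Hence
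\[
\PP_z(\tau>C_1t)\le t^{-2}+\sum_{|W|=n}\PP_z(\Omega_W).
\]
Because $g$ is large and $C_0$ is absolute, we have $g^n\ge t^{0.99}$ and $(10C_0)^n\le t^{0.01}$ for large $t$. Recall that $g\Lambda=g^{2.1}$.

For a Diophantine pair, take $W'=W$ in Lemma~\ref{smallball}. By \eqref{dio}, the sum is at most
\[
C(10C_0)^n(tg^{-2.1n})^\kappa\le Ct^{0.01-1.079\kappa}\le Ct^{-1.01}.
\]
For an arbitrary pair, each $W$ has a block of length at least $n/2-1$ that does not contain $\beta$. By Lemma~\ref{cone}, the sum is then at most
\[
C(8C_0)^n(tg^{-1.05n})^\kappa\le Ct^{0.01-0.0395\kappa}\le Ct^{-0.02}.
\]

Let $p=1$ in the first case and $p=0.01$ in the second. Since these bounds hold for all large $t\ge|z|^{1/\delta}$, we get $\EE_z\tau^p\le C|z|^{p/\delta}$ for $|z|\ge1$. Consequently
\[
\EE_z|Z(\tau)|^{p/\delta}\le\EE_z\tau^{p/2}\le C|z|^{p/(2\delta)}\le\tfrac12|z|^{p/\delta}
\]
outside some fixed ball. Restart the process at $\tau$, and repeat until a restart occurs in that ball. By the strong Markov property and the subadditivity of $s\mapsto s^p$, the hitting time of the ball has $p$th moment at most $C\sum_k2^{-k}|z|^{p/\delta}$. Now (A5) completes the proof. \qed

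\section{Proof of Theorem~\ref{unstable}}\label{secunstable}

It is convenient to start the clock at a large time $r_0$ instead of $0$. The function $\Theta(t)=Z_G-ht-HZ_I$ refers to this clock, and its increments are still given by \eqref{Theta}. We say that $Z$ is \emph{ready} at time $r$ if
\begin{itemize}
\item $Z_o(r)=0$ for a hub $o$, and $Z_p(r)\le r^{1/50}$ for a predecessor $p$ of $o$;
\item $\dist(Z_I(r)/r,\cK)\le\eta_1/2$, and $x=\pi Z_I(r)$ satisfies $r/T(x)\in[d_1,d_2]$;
\item $Z_a(r)\le r^{1/120}$, $|\Theta(r)|\le\eta_2r$, and $Z_j(r)\ge r/2$ for $j\in I'\cup\{b\}$.
\end{itemize}

\begin{lemma}\label{ready}
Suppose that $Z$ is ready at a large stopping time $r$, and that $x\in\cD_e$. With conditional probability at least $1-\exp(-r^c)$, the next passage is regular, follows $e$, avoids the unit ball, and ends with $Z$ ready.
\end{lemma}

\begin{proof}
With that probability, (R1) holds on $[r,r^2]$. Stop at the end of the passage, at time $r^2$, or when a coordinate in $J\cup\{b\}$ vanishes, whichever comes first. Until then, \eqref{rowa} and (A4) give
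\[
Z_a(s)\le\bigl(Z_a(r)-\tfrac12(s-r)\bigr)^++Cr^{1/150},\qquad\Delta Y_a=\Delta t+O(\eps\Delta t+r^{1/120}).
\]
By \eqref{Theta}, $|\Theta(s)|\le\eta_2r+\frac12\eta_2(s-r)+o(r)\le2\eta_2s$. So the stopped interval is regular, by \eqref{eta2}.

The point $Z_I(r)$ is within $O(r^{1/50})$ of a point on a door with the same projection $x$, and Proposition~\ref{family}(b) applies to that point. At the first corner of its fluid passage, the successors of the hub that are not on the route of $e$ have coordinates at least $\eta r$, by Proposition~\ref{modes}(a). Earlier they are larger still. By \eqref{track}, the process therefore takes the route of $e$ and stays within $o(r)$ of the fluid passage. By convexity, $\dist(Z_I(s)/s,\cK)\le\frac23\eta_1$, and so $Z_G(s)\ge\eta_2s\one$. Lemma~\ref{onemode}, \eqref{rowI'} and \eqref{rowb} give
\[
Z_j(s)\ge\tfrac12r+\tfrac34(s-r)-o(r),\qquad j\in I'\cup\{b\}.
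\]
Thus we stop only at the end $r^+$ of the passage. Since $cr\le r^+-r\le Cr$, the displayed bounds, Lemma~\ref{onemode} and Proposition~\ref{family}(b) show that $Z$ is ready at $r^+$.
\end{proof}

Fix a large number $T_0$. Let $Z_I(r_0)$ be the point $z$ on the last door of route $0$ with $\pi z=T_0\partial_T$. It is the last corner of the fluid passage of $0$ from $(z/g_0,d_2T_0/g_0)$; let $r_0$ be the time of that corner. Put $Z_a=0$, $Z_G=hr_0+Hz$, and $Z_j=r_0$ for $j\in I'\cup\{b\}$. By Propositions~\ref{modes}(a) and \ref{family}(b), this is a ready state in $\R^d_+$. It depends continuously on the data, and it is our $z^*$. The choice of $T_0$ is dictated by Step~1 below, and is uniform over $\cU\times\mathcal C$.

Write $x_i=(T_i,U_i,V_i,Q_i)$ for the states at successive entrances to hubs. Whenever we prescribe a passage, we also require the conclusion of Lemma~\ref{ready}. Then
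\begin{equation}\label{rec}
x_{i+1}=M_ex_i+N_e+O(T_i^{1/3}),\qquad|x_{i+1}-M_ex_i|\le T_i^{0.55},\qquad \frac g2\le\frac{T_{i+1}}{T_i}\le2g.
\end{equation}
The exceptional probabilities in that lemma have an arbitrarily small sum. As long as the letter is $0$, induction gives
\begin{equation}\label{stablepart}
|(V_i,Q_i)|\le T_i^{0.6},
\end{equation}
because $2g^{1/2}+1\le(g/2)^{0.6}$. Let $W$ and $u^*$ be as in the definition of resonance. Choose $\zeta\in(0,\frac1{10})$ so that $\partial_T+u\partial_U$ follows $W\omega$ whenever $|u/u^*-1|\le3\zeta$. Let $k$ be a large integer.

\medskip\noindent\emph{Step 1: staying at the first saddle.}
Put $\mu=g_0\Lambda_0$. Suppose that the hub is entered from route $0$, with $T\to\infty$ and $x/T\to\partial_T$. The durations in \eqref{Ne}, divided by $T$, then converge. Hence $\operatorname{Var}(UN_0)/T$ converges to a limit $\sigma^2$, which is positive by \eqref{var}. Consider the condition
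\begin{equation}\label{band}
|U_i|\le\sigma\sqrt{T_i}/\mu.
\end{equation}
Together with \eqref{stablepart}, it implies $x_i\in\cD_0$. By \eqref{rec}, $U_{i+1}/(\sigma\sqrt{T_i})$ is then within $o(1)$ of a conditionally normal variable with mean in $[-1,1]$ and variance $1+o(1)$. Thus, if $T_0$ is large, \eqref{band} holds at $i+1$ with conditional probability at least an absolute constant times $g^{1/2}/\mu$. This exceeds $g^{-1.65}$. So, with probability at least $g^{-1.65k}$, the process follows $0^k$ and \eqref{band} holds at $k$.

\medskip\noindent\emph{Step 2: leaving along the unstable line.}
Let $C_2$ be a large constant, and choose the integer $j$ for which
\[
C_2T_k^{-1/2}\le|u^*|\Lambda_0^{-j}<\Lambda_0C_2T_k^{-1/2}.
\]
Then $j\le k$ for large $k$. By the same normal approximation, the next passage ends with $|\Lambda_0^ju_{k+1}/u^*-1|\le\zeta$ with probability at least $c>0$, where $c$ depends on $C_2$ but not on $k$. In each of the following $j$ passages, require also that $|UN_0|\le C\sqrt{T_i}$, with $C$ independent of $C_2$. Each of these passages then has conditional probability at least $\frac12$. Since $\sum_l\mu^{-l}(2g)^{l/2}<\infty$, \eqref{rec} gives, for $i\le j$,
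\[
U_{k+1+i}=\mu^i\bigl(U_{k+1}+O(\sqrt{T_k})\bigr),\qquad T_{k+1+i}=g_0^iT_{k+1}(1+o(1)).
\]
If $C_2$ is large, it follows that $|\Lambda_0^{j-i}u_{k+1+i}/u^*-1|\le2\zeta$. In particular, the state is in $\cD_0$ for $i<j$, which justifies these passages inductively. At the end, $|u/u^*-1|\le2\zeta$, and the size $T'=T_{k+1+j}$ satisfies
\[
T'\ge(g/2)^jT_k\ge cT_k^{1.45},
\]
because $1/2.2>0.45$ and $g$ is large.

\medskip\noindent\emph{Step 3: a free stay at the second saddle.}
By \eqref{stablepart}, \eqref{rec} and the choice of $\zeta$, the process now follows $W$ with probability $1-o(1)$, and arrives in $\cD_\omega$. By \eqref{res} and \eqref{stablepart}, it arrives with
\[
|u|\le C(T')^{-0.4}.
\]
Each passage of $\omega$ keeps $|v|<2$ and $|q|<1$, and replaces $|u|$ by at most $2\Lambda|u|+C(T')^{-0.45}$. So, with probability $1-o(1)$, the process follows $\omega^n$ for the largest $n$ such that $(2\Lambda)^n\le c(T')^{0.4}$. Since $0.4/1.1>0.35$, the size is then at least
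\[
(g/2)^nT'\ge c(T')^{1.35}\ge cT_k^{1.95}\ge cg^{1.9k}.
\]

At ready times, the time is comparable to the size, and the unit ball has been avoided throughout. Therefore, for all large $k$,
\[
\PP_{z^*}(\tau_1\ge cg^{1.9k})\ge c\,2^{-k}g^{-1.65k}\ge cg^{-1.7k}.
\]
Letting $k\to\infty$ gives $\EE_{z^*}\tau_1=\infty$. \qed

\appendix

\section{Semimartingale reflecting Brownian motions}\label{appA}

We use the usual weak formulation: $Z$ and $Y$ are adapted to a filtration $\{\cF_t\}$ for which $B$ is a Brownian motion. An SRBM exists from every starting state if and only if $R$ is completely-$\mathcal S$, and it is then unique in law and strong Markov \cite{RW,TW}. The completely-$\mathcal S$ matrices form an open set. We use three further known facts.

\begin{itemize}
\item[(A1)] For each completely-$\mathcal S$ matrix $R$ there is $C$ with the following property. Suppose that $z=x+Ry\ge0$, where $x$ and $y$ are continuous, and each $y_j$ is nondecreasing and increases only when $z_j=0$. Then, on any interval, the oscillations of $y$ and $z$ are at most $C$ times that of $x$ \cite{BEK,Wi}.
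\item[(A2)] The law of $Z$ on path space is weakly continuous in $(Z(0),\theta,\Gamma,R)$, for nonsingular $\Gamma$ and completely-$\mathcal S$ matrices $R$. This is a special case of the invariance principle in \cite{Wi}.
\item[(A3)] Almost surely, $Z$ spends zero Lebesgue time on the boundary \cite{RW,TW}.
\end{itemize}

We also use two elementary observations.

\begin{itemize}
\item[(A4)] If $c\ge0$ and $\Delta Z_j\le-c\Delta t+\Delta Y_j+\nu$ on the subintervals of $[r,s]$, then $Z_j(s)\le(Z_j(r)-c(s-r))^++\nu$.
\item[(A5)] Let $0<p\le1$. If the hitting time of some ball has $p$th moment bounded by a polynomial in $|Z(0)|$, then the hitting time of every open neighborhood of the origin has finite $p$th moment.
\end{itemize}

For (A4), take the increment from the last zero of $Z_j$, or from $r$ if there is none. For (A5), note that $Z$ enters the interior immediately, by (A3), and then moves as a nondegenerate Brownian motion until it meets the boundary. So it hits the neighborhood before time $1$ with positive probability. By (A2), this probability is lower semicontinuous in the starting state, and hence bounded below on the closed ball. By (A1), all moments of $|Z(1)|$ are bounded for starting states in the ball. Repeated attempts from the ball give the claim.

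\section{Proofs of Propositions~\ref{modes} and \ref{family}}\label{appB}

We realize the model as a flow through a complex of simplices, one for each mode, and then embed the complex in the boundary of $\R^I_+$. Mode $i$ will have a set $S_i$ of eight \emph{vertices} and a velocity $\dot y^i\in\R^{S_i}$.

\medskip\noindent\emph{Step 1: the hubs.}
Let $\xi=(u,v,q')\in\R^2\times\R^4$, and put
\begin{gather*}
D_e=\{|u-u_e|\le2/\Lambda,\ |v|\le2,\ |q'|\le1\},\\
\tilde F_e(\xi)=\bigl(F_e(u,v),\ (q'+(k_e,0,0,0))/g\bigr),\\
\chi_e=C+u_e^2-2u_eu,\qquad\chi'_e=C+(k_e/g)^2-2(k_e/g)q'_1.
\end{gather*}
Fix a node. Among the letters leaving it, $\chi_e$ is strictly the smallest on $D_e$. Among those entering it, $\chi'_e$ is strictly the smallest on $\tilde F_e(D_e)$. Choose $C$ so that all these functions are positive on all these sets.

Add a coordinate $\vartheta$, and consider the affine functions $\chi_e-\vartheta$ for outgoing letters and $\chi'_e+\vartheta$ for incoming letters. The \emph{exit points} of $e$ are the points $(\xi,\chi_e(\xi))$ with $\xi\in D_e$. Its \emph{entry points} are the points $(\xi,-\chi'_e(\xi))$ with $\xi\in\tilde F_e(D_e)$. At each such point, the corresponding function vanishes and the others are positive.

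There are at most seven of these functions on $\R^7$. After a small perturbation of the $\chi_e$ and $\chi'_e$, which preserves the properties above, their linear parts are independent. Add functions that are positive at all entry and exit points until there are seven with independent linear parts. Multiply all seven by a small constant, and adjoin one minus their sum. We obtain barycentric coordinates $y_k$, $k\in S_o$, of a simplex. Each set of entry or exit points lies in the relative interior of its own facet.

Extend homogeneously to $\R^{S_o}$, so that $T=\sum_ky_k$, $T\xi$ and $T\vartheta$ are linear coordinates. Let $\dot y^o$ increase $T\vartheta$ at unit rate and fix $(T,T\xi)$.

\medskip\noindent\emph{Step 2: the routes.}
The rule $(T,T\xi)\mapsto gT(1,\tilde F_e(\xi))$ defines an invertible linear map $G_e$ from the span of the exit facet of $e$ to the span of its entry facet. Identify both spans with $\R^7$, ordering the vertices so that $\det G_e>0$. Call a matrix \emph{admissible} if it has positive determinant and maps all exit points of $e$ to strictly positive vectors. This is an open condition.

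The identity is joined to $G_e$ by a path of admissible matrices. Indeed, $G_e/g$ acts as an orientation-preserving affine map on the hyperplane $\sum y_k=1$. First shrink the convex set of exit points toward one of its members. Then move that point and the linear part along suitable paths, undo the shrinking, and finally scale by $g$.

Let $E_k(c)$ be the identity matrix with its $k$th column replaced by $c\in\R^7$. The map
\begin{equation}\label{block}
(c^1,\dots,c^7)\mapsto E_7(c^7)\cdots E_1(c^1)
\end{equation}
is a local diffeomorphism at the identity. Subdividing the path finely, we write $G_e$ as a product of at least three such \emph{blocks}, each close to the identity, with all partial products of the factors admissible.

Each factor $E_k(c)$ becomes a mode. Given the current list of seven vertices, let $S_i$ consist of these and one new vertex. Let $\dot y^i$ equal $-1$ at the $k$th listed vertex, $c_l$ at the $l$th for $l\ne k$, and $c_k>0$ at the new vertex. The new vertex then takes the $k$th place in the list. Moving with velocity $\dot y^i$ until the old $k$th coordinate vanishes applies $E_k(c)$. In the last block, the new vertices are those of the entry facet, in order. All other new vertices are \emph{fresh}, that is, not previously used.

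For $i\to j$, call the seven-element set $S_i\cap S_j$ a \emph{gate}. Then
\begin{equation}\label{gate}
\text{each gate is contained in exactly two of the sets }S_i.
\end{equation}
Indeed, a gate with a fresh vertex can only lie in sets of its own route. There the vertices are removed in the order of their creation, and the first and last blocks have no fresh vertex in common. A gate without fresh vertices is a facet of a hub, and each such facet is used once. It follows from \eqref{gate} that the sets $S_i$ are distinct.

\medskip\noindent\emph{Step 3: the embedding.}
For a vector $y$ indexed by all the vertices, define $\Phi y\in\R^I$ by
\[
(\Phi y)_j=\sum_{k\notin S_j}y_k.
\]
Multiply all the $\dot y^i$ by one small constant, and put $w^i=\Phi\dot y^i$, so that $|w^i|\le\frac12$. If $y\in\R^{S_i}$, then $(\Phi y)_i=0$, and $(\Phi y)_j=y_k$ when $S_i\setminus S_j=\{k\}$. This gives \eqref{signs}, and shows that the maps $\Pi_{ij}$ reproduce the motion of Steps 1 and 2.

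For a hub $o$, the map $\Phi$ is injective on $\R^{S_o}$, since the successive modes of an outgoing route omit the vertices of $S_o$ one at a time. Choose a complement $\mathcal N_o$ of $\Phi(\R^{S_o})$ in $\{z_o=0\}$. Set
\[
\cX_o=\Phi\{y\in\R^{S_o}:T\vartheta=0\}\oplus\mathcal N_o,\qquad T^\circ(\Phi y+z')=\textstyle\sum_ky_k\quad(z'\in\mathcal N_o).
\]

Consider a fluid passage of $e$ that starts in $\Phi(\R^{S_o})$, on a door into $o$, with $\xi\in D_e$ and $T>0$. Each corner is $\Phi y$, where $y$ is supported on a gate and has all seven coordinates in $[cT,CT]$. Each move lasts between $cT$ and $CT$. Let the total duration lie in $[d_-T,d_+T]$, and put $d_1=d_-/(2g)$ and $d_2=d_+$. If the starting time satisfies $r/T\in[d_1,d_2]$, then the terminal time satisfies
\begin{equation}\label{times}
r^+/(gT)\in[2d_1,\,2d_2/g].
\end{equation}

Let $\cK_i$ consist of the points $\Phi y$ with $y\in\R^{S_i}_+$ such that
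\[
\textstyle\sum_ky_k\le1/\eta,\qquad y_k+y_l\ge4\eta\ \ (k\ne l),\qquad y_k\ge4\eta\ \text{ unless }S_i\setminus\{k\}\text{ is a gate},
\]
where $k$ and $l$ range over $S_i$. Let $\cK$ be the convex hull of the sets $\cK_i$. Choose $\eta$ so small that all the corners just described, divided by their times, belong to $\cK$ when $r/T\in[d_1,d_2]$.

Suppose that $j\ne i$ and that a point $\Phi y\in\cK_j$ has $i$th coordinate zero. Then $y$ is supported on a gate between $i$ and $j$, so the point lies in $\cK_i$. Hence $\cK\cap\{z_i=0\}=\cK_i$. On $\cK_i$, \eqref{gate} gives $z_j\ge4\eta$ when $j\ne i$ is not adjacent to $i$, and $z_j+z_{j'}\ge4\eta$ for distinct $j,j'\ne i$. If $i$ is a hub, then also $T^\circ(\pi z)\ge4\eta$ and $T^\circ(M_e\pi z)=gT^\circ(\pi z)$ there. By compactness, the points considered in Proposition~\ref{modes} are uniformly close to $\cK_i$ when $\eta_1$ is small. This proves that proposition.

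\medskip\noindent\emph{Step 4: the transverse directions.}
For a large constant $C_*$, define the seminorms
\[
\|z\|_i=\inf_y\Bigl\{\sum_{k\notin S_i}|y_k|+C_*|z-\Phi y|\Bigr\}.
\]
The kernel of $\|\cdot\|_i$ is $\Phi(\R^{S_i})$, so this seminorm is constant during motion in mode $i$. Suppose that $z$ is on the door from $i$ to $j$, with $S_i\setminus S_j=\{k\}$ and $S_j\setminus S_i=\{l\}$. For any $y$,
\[
|y_k-y_l|=|(\Phi y)_j-(\Phi y)_i|\le2|z-\Phi y|.
\]
Hence $\|z\|_j\le(1+2/C_*)\|z\|_i$. Choose $C_*$ so that the product of these factors along any route is at most $2$. For a letter $e$ from $o$ to $o'$, the block of $M_e$ from $\mathcal N_o$ to $\mathcal N_{o'}$ then has norm at most $2$. This block is a composition of the identifications of quotient spaces at the doors, so it does not depend on the velocities $\dot y^i$.

Give $\Phi y+z'\in\cX_o$ the coordinates $(T,Tu,Tv,Q)$, where $Q=(Tq',\lambda z')$ is normed by the maximum of $|\cdot|$ and $\|\cdot\|_o$ on its two parts. Let $L_e$ be the identity on the first part and the block just described on the second, and let $q_e=((k_e,0,0,0),0)$. At the nominal data,
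\[
M_e=\hat M_e+O(1/\lambda).
\]
Taking first $\lambda$ large and then $\cU$ small makes $M_e-\hat M_e$ as small as we wish throughout $\cU$. The matrices $\hat M_0$, $\hat M_\omega$ and $\hat M_f$ are block diagonal, and their eigenvalues $g$ and $g\Lambda$, respectively $g$ and $\pm\mathrm ig\Lambda$, are simple. So a change of coordinates close to the identity at each node, depending continuously on the corresponding one of $M_0,M_f,M_\omega$ alone, produces an $\eps$-system.

Since \eqref{block} is a local diffeomorphism, every infinitesimal variation of $G_e$ is produced by varying the velocities in the first block of the route of $e$. At the nominal data, $w^i_j=R_{ji}-1$. Thus such a variation is realized by changing only the columns $R^i$ of those seven modes, which affects no other letter. Choose the variation that is $\Xi$ on $(T,U,V)$ and zero on $Tq'$. The derivative of $M_e$ at the nominal data is then $\Xi\oplus0+O(\|\Xi\|/\lambda)$, and (F1) follows by continuity. For (F2), use the same construction for $f$, with $\Xi$ the projection onto the $(U,V)$-plane. The eigenvalue near $\mathrm ig\Lambda$ moves at rate $1+O(\eps)$, so its argument is strictly monotone along each line in this direction. This proves Proposition~\ref{family}(a).

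Finally, as $\lambda\to\infty$ and $\cU$ shrinks, the points of $\cD_e\cap\{T=1\}$ become uniformly close, in the norm of $\R^I$, to points $\Phi y$ with $T=1$ and $\xi\in D_e$. Proposition~\ref{family}(b) therefore follows by continuity from the choice of $\eta$ and \eqref{times}. \qed

\section{Two lemmas on the return to the origin}\label{appC}

Both lemmas are pathwise. They hold when $K$ is large, then $\gamma$ is small, then $K'$ is large, and then $\eps\le\gamma/2$ and $\cU$ are small. The first says that once the timer runs out, the whole process returns to the level of the noise.

\begin{lemma}\label{drain}
There is $C$ with the following property. Suppose that $Z_b(\sigma)=0$ at a time $\sigma\ge|Z(0)|/\gamma$, and that $E$ is $(\eps,\nu)$-small on $[0,C(\sigma+\nu)]$. Then $|Z(\sigma')|\le C\nu$ for some $\sigma'\in[\sigma,C(\sigma+\nu)]$.
\end{lemma}

\begin{proof}
Put $\Psi(s)=Z_b(s)+(|Z(0)|-\gamma s)^++\nu$. For increments over $[r,s]$, equation \eqref{rowb} gives
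\[
\Psi(r)+\Delta Y_a+|\Delta E|\le3\Psi(s)+4\gamma\Delta t.
\]
Write $\mathcal E$ for any quantity bounded by $C(\Psi(s)+\gamma\Delta t)$, with $C$ independent of $\gamma$, $K'$ and $\eps$. Suppose that a coordinate satisfies $\Delta Z_j\le-\Delta t+\Delta Y_j+\mathcal E$ on all intervals. Take $r$ to be its last zero before $s$, or $0$ if there is none. Since $Z_j(r)\le\Psi(r)$, we get $Z_j(s)\le C\Psi(s)$ when $\gamma$ is small. Consequently $\Delta Z_j=\mathcal E$.

We use this observation three times. By \eqref{rowI'}, it applies to $I'$, and so $\Delta Y_{I'}=\one\Delta t+\Delta Y_I+\mathcal E$. Substituting in \eqref{rowI} gives
\[
\Delta Z_I=-A\one\,\Delta t+\Delta Y_I+\mathcal E.
\]
Since $A\one\ge\one$, the observation applies to $I$, and $\Delta Y_I=A\one\,\Delta t+\mathcal E$. Then \eqref{rowG} becomes
\[
\Delta Z_G=(h-H\one+HA^2\one-K\one)\Delta t+\Delta Y_G+\mathcal E,
\]
and the observation applies to $G$ if $K$ is large. Altogether,
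\begin{equation}\label{iss}
|Z_{I\cup J}(s)|\le C_3\Psi(s),\qquad\sum_{j\in J}\Delta Y_j\le C_3(\Delta t+\Psi(s)),
\end{equation}
with $C_3$ independent of $\gamma$ and $K'$.

Let $\sigma'\ge\sigma$ be the first zero of $Z_a$. On $[\sigma,\sigma']$, the process $Y_a$ is constant. Thus \eqref{rowb} and (A4) give $Z_b\le\nu$, $\Psi\le2\nu$ and $\Delta Y_b\ge\frac12\gamma\Delta t-\nu$. If $K'\gamma/2\ge2C_3+1$, then \eqref{rowa} and \eqref{iss} yield $\Delta Z_a\le-\Delta t+C\nu$. By (A1), $Z_a(\sigma)\le C(\sigma+\nu)$, so $\sigma'\le C(\sigma+\nu)$. At time $\sigma'$, \eqref{iss} bounds all remaining coordinates by $C\nu$.
\end{proof}

The second lemma says that each zero of a coordinate in $J$ has a fixed chance of making the timer run out.

\begin{lemma}\label{latch}
There is a constant $s_*$ with the following property. Suppose that $Z_j(0)=0$ for some $j\in J$, and that
\begin{equation}\label{tube}
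|B(s)-2(s\wedge s_*)\partial_a|\le\tfrac12\eps s+1\qquad\text{for all }s\ge0,
\end{equation}
where $\partial_a$ is the unit vector of the switch. Then $Z_b$ vanishes by time $2(Z_b(0)+4)/\gamma$. The event \eqref{tube} has positive probability for every nonsingular $\Gamma$.
\end{lemma}

\begin{proof}
A Brownian motion stays forever in a linearly widening tube with positive probability. The last assertion follows from this and the Cameron--Martin theorem.

On \eqref{tube}, (A1) gives $|Y(s)|\le C(s+1)$, with $C$ independent of $s_*$. Thus, if $\cU$ is small,
\[
|E(s)-E(0)-2(s\wedge s_*)\partial_a|\le\eps s+2.
\]
Apply (A1) to the rows $I\cup I'$, treating $Y_a$ as part of the input. This gives $|Y_I(s)|\le C(s+Y_a(s)+1)$, with $C$ depending only on $A$. Since $Z_j(s)\ge0=Z_j(0)$, equation \eqref{rowI'}, or equation \eqref{rowG} with $K$ large, now yields
\[
Y_j(s)\ge\tfrac34s-C_4(Y_a(s)+1),
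\]
with $C_4$ independent of $s_*$.

Consider times before the first zero of $Z_b$, so that $Y_b=0$. For $s\le s_*$, \eqref{rowa} gives $Z_a(s)\ge Y_a(s)-2$. Since $Y_a$ increases only when $Z_a=0$, it follows that $Y_a(s)\le2$. For $s\ge s_*$, as long as $Y_a(s)\le3$, the same equation gives
\[
Z_a(s)\ge-s+2\bigl(\tfrac34s-4C_4\bigr)+2s_*-\eps s-2\ge2s_*-8C_4-2,
\]
which is positive if $s_*$ is large. So $Y_a\le2$ until $Z_b$ vanishes. By \eqref{rowb}, $Z_b(s)\le Z_b(0)+4-\gamma s/2$ until then, and the lemma follows.
\end{proof}

\end{document}
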